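\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Vect}{span}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}

\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
\def\calS{\mathcal{S}}
\def\frb{\mathfrak{b}}
\def\frg{\mathfrak{g}}
\def\frh{\mathfrak{h}}
\def\fri{\mathfrak{i}}
\def\frl{\mathfrak{l}}
\def\frn{\mathfrak{n}}
\def\frp{\mathfrak{p}}
\def\frq{\mathfrak{q}}
\def\frs{\mathfrak{s}}
\def\fru{\mathfrak{u}}
\def\frsl{\mathfrak{sl}}
\def\bfu{\mathbf{u}}
\def\bfv{\mathbf{v}}
\def\bfy{\mathbf{y}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
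\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}[section]

\title{On large affine subspaces of adjoint orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\calO$ be a nilpotent orbit in a complex semisimple Lie algebra. Panyushev and Yakimova have proved that a linear subspace
of the closure of $\calO$ has dimension at most $\frac12\dim\calO$, and that a subspace which attains this bound is the nilradical of a
parabolic subalgebra, provided that it is stable under a Borel subgroup. We settle the problem they left open by removing this proviso,
and we extend the result to affine subspaces and to all adjoint orbits. We also prove that a subspace which misses the bound by $c$ agrees
with a nilradical up to codimension $c(2c+3)$, whatever the Lie algebra and the orbit. As an application, Gerstenhaber's theorem,
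with its case of equality, is extended to all semisimple Lie algebras over fields of characteristic zero.
\end{abstract}

\section{Introduction}

\subsection{The problem}\label{section:problem}

Throughout, $\F$ is an algebraically closed field of characteristic $0$, and $\frg$ is a semisimple Lie algebra over $\F$,
with adjoint group $G$ and Killing form $\kappa$. All vector spaces are finite-dimensional, orthogonals are taken with respect to $\kappa$,
and topological terms refer to the Zariski topology. An \textbf{orbit} is an orbit of $G$ in $\frg$.
The orbit of $x$ has tangent space $[\frg,x]$ at $x$, and its dimension is even.
If $\frp$ is a parabolic subalgebra of $\frg$, then $\frp^\bot$ is its \textbf{nilradical}.

Given an orbit $\calO$, one can ask three questions:
\begin{enumerate}[(1)]
\item How large can the dimension of a linear, or affine, subspace of $\overline{\calO}$ be?
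\item Which subspaces attain the bound?
\item What do the subspaces that nearly attain it look like?
\end{enumerate}

The classical case is the one where $\overline{\calO}$ is the cone of all nilpotent elements.
For $\frg=\frsl_n$, Gerstenhaber \cite{GerstenhaberI} proved that a linear space of nilpotent matrices has dimension at most $\binom{n}{2}$,
and that up to conjugation only the space of strictly upper-triangular matrices attains this bound.
Meshulam and Radwan \cite{MeshulamRadwan} extended the inequality to all semisimple Lie algebras.
The case of equality was settled by Draisma, Kraft and Kuttler \cite{DKK}: the extremal spaces are the nilradicals of the Borel subalgebras.

For the other nilpotent orbits of $\frsl_n$, questions (1) and (2) also go back to Gerstenhaber \cite{GerstenhaberIV},
and we claim no novelty for them in that case. To state what is known in general, we need a definition.

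\begin{Def}
Let $x$ belong to an orbit $\calO$. A \textbf{polarisation} of $x$ is a parabolic subalgebra $\frp$ of $\frg$ such that
$$\kappa(x,[\frp,\frp])=0 \quad \text{and} \quad \codim_\frg \frp=\tfrac12 \dim \calO.$$
We then also call $\frp$ a polarisation of $\calO$. A nilpotent orbit that has a polarisation is called a \textbf{Richardson orbit}.
\end{Def}

\begin{theo}[Panyushev and Yakimova \cite{PY}]\label{theo:PY}
Let $\calO$ be a nilpotent orbit in a complex semisimple Lie algebra.
Every linear subspace $V \subseteq \overline{\calO}$ satisfies $\dim V \leq \frac12 \dim \calO$, and the bound is attained if and only if $\calO$
is a Richardson orbit. If $V$ attains the bound \emph{and is stable under a Borel subgroup of $G$}, then $V$ is the nilradical of a polarisation of $\calO$.
\end{theo}

The problem left open by \cite{PY} is whether the last statement holds without the stability assumption, that is, whether the theorem
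of Draisma, Kraft and Kuttler extends from the regular nilpotent orbit to all Richardson orbits.
On question (3) we know of no earlier result for general $\frg$, even for the nilpotent cone.

\subsection{Main results}

Our first result solves this problem. It requires neither that the subspace be linear nor that the orbit be nilpotent.

\begin{theo}\label{theo:equality}
Let $\calO$ be an orbit, and let $\calS$ be an affine subspace of $\frg$ that is included in $\overline{\calO}$. Then
$$\dim \calS \leq \tfrac12 \dim \calO,$$
and equality holds if and only if $\calS=x+\frp^\bot$ for some $x \in \calO$ and some polarisation $\frp$ of $x$.
\end{theo}

The space $[\frp,\frp]^\bot$ is the sum of $\frp^\bot$ and of the centre of a Levi subalgebra of $\frp$, and its nilpotent elements are those of $\frp^\bot$.
Thus $x \in \frp^\bot$ whenever $\frp$ is a polarisation of a nilpotent element $x$, and we obtain:

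\begin{cor}\label{cor:PY}
Let $\calO$ be a nilpotent orbit. The linear subspaces of $\overline{\calO}$ with dimension $\frac12\dim \calO$ are exactly the nilradicals
of the polarisations of $\calO$. In particular, each of them is stable under a Borel subgroup.
\end{cor}

Our second result addresses question (3). Its point is that the error term depends neither on $\frg$ nor on $\calO$.

\begin{theo}\label{theo:stability}
Let $\calO$ be an orbit, and let $\calS \subseteq \overline{\calO}$ be an affine subspace with dimension $\frac12\dim \calO-c$ and translation vector space $V$.
Then $\frg$ has a parabolic subalgebra whose nilradical $\frn$ satisfies
$$\codim_V (V \cap \frn) \leq c\,(2c+3) \quad \text{and} \quad \codim_\frn (V \cap \frn) \leq c\,(2c+3).$$
\end{theo}

One cannot ask for $V \subseteq \frn$. Consider indeed the well-known plane of nilpotent matrices (see e.g.\ \cite{MOR})
$$\calN:=\left\{\begin{bmatrix}
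0 & \alpha & 0 \\
\beta & 0 & \alpha \\
0 & -\beta & 0
\end{bmatrix} \mid (\alpha,\beta) \in \F^2\right\},$$
and let $V \subseteq \frsl_{3c}$ consist of all the block upper-triangular matrices with $c$ diagonal blocks, each one in $\calN$.
This space lies in the nilpotent cone and has dimension $\binom{3c}{2}-c$.
In a nilradical $\frn$ of $\frsl_{3c}$ the product of any two matrices is nilpotent, whereas the product of the two obvious generators of $\calN$ is not.
So $V \cap \frn$ projects onto a proper subspace of $\calN$ in each diagonal block, and $\codim_V(V \cap \frn) \geq c$.

\subsection{Two applications}\label{section:applications}

Let $\frh$ be a semisimple Lie algebra over an arbitrary field $\K$ of characteristic $0$. A subalgebra of $\frh$ is called parabolic
if it becomes so over the algebraic closure of $\K$. In general $\frh$ contains no regular nilpotent element, and then
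\cite{DKK} does not describe its largest spaces of nilpotent elements. Corollary \ref{cor:PY} does.

\begin{theo}\label{theo:rational}
Let $m$ be the greatest codimension of a parabolic subalgebra of $\frh$. Every linear subspace $V$ of $\frh$ that consists of nilpotent elements
satisfies $\dim V \leq m$, and equality holds if and only if $V$ is the nilradical of a parabolic subalgebra with codimension $m$.
\end{theo}

Over the real numbers, the extremal spaces are therefore the nilpotent parts of the Iwasawa decompositions.
For matrices over a division ring, and for the Lie algebras of symmetric or alternating bilinear forms, results of this kind
are due to de Seguins Pazzis \cite{dSPskew,dSPstructured}, who also treats fields of positive characteristic.

The second application deals with affine subspaces of an orbit, rather than of its closure.
For $\frsl_n$ it concerns nilpotent matrices with constant rank $n-1$, a case solved by Calamai and Rubei \cite{CalamaiRubei}.

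\begin{theo}\label{theo:regular}
The greatest dimension of an affine subspace of $\frg$ that consists of regular nilpotent elements is $\frac12(\dim \frg-3\rk \frg)$.
\end{theo}

\subsection{Strategy, structure of the article, and open problems}

The proofs in \cite{DKK,PY} degenerate the given space to one that is stable under a Borel subgroup. This preserves the dimension,
but it is hard to recover the original space from its limit.
We follow instead the strategy used by de Seguins Pazzis \cite{dSPconstantrank} for affine spaces of matrices with constant rank.
There, one looks at the space from one of its elements. The Flanders-Atkinson lemma yields a linear identity, which says that the space is tangent
to the variety of matrices of the given rank, and a quadratic identity, which confines the off-diagonal blocks to half of the available dimensions
in the square case. The extremal spaces are then found by exploiting equality in this count.

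Our counterpart of these two identities is the Isotropy Lemma (Lemma \ref{lemma:isotropy}): for $x \in \calS \cap \calO$, the translation
vector space $V$ of $\calS$ is included in $[\frg,x]$ and is isotropic for the Kirillov-Kostant-Souriau symplectic form.
In the case of equality, this forces $V^\bot$ to be a subalgebra. In the general case we use the Flanders-Atkinson lemma itself,
on spaces of operators of the form $a \mapsto ([a,y_1],\dots,[a,y_k]) \bmod V^k$, to find a subalgebra with small codimension in $V^\bot$.

Several other ingredients have a history. That the symplectic form of a nilpotent orbit acquires no pole on a resolution of its closure is due to
Panyushev \cite{Panyushev} and Hinich \cite{Hinich}, and Claim \ref{claim:polynomial} is a variant of that fact.
The homogeneity argument that follows it resembles the one which shows that lines on a contact manifold are tangent to the contact distribution
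(see \cite{Kebekus}). The link between Lagrangian affine subspaces and polarisations is familiar from the orbit method; see \cite{OzekiWakimoto} for polarisations
in semisimple Lie algebras. Finally, our use of the Jacobi identity in Section \ref{section:stability} was suggested by the theory of
Cauchy characteristics of Pfaffian systems \cite[Chapter II]{EDS}.

Section \ref{section:technical} collects the tools. The Isotropy Lemma and Theorem \ref{theo:equality} are proved in Section \ref{section:equality},
and Theorem \ref{theo:stability} in Section \ref{section:stability}. Section \ref{section:proofsapplications}, which does not rely on
Section \ref{section:stability}, contains the proofs of the two applications.

Three problems remain. First, the best error term in Theorem \ref{theo:stability} lies between $c$ and $c(2c+3)$, and we do not know whether it is linear in $c$.
Second, we do not compute the greatest dimension of a subspace of $\overline{\calO}$ when $\calO$ has no polarisation.
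Third, we have not treated fields of positive characteristic.

\section{Technical preliminaries}\label{section:technical}

We begin with the Flanders-Atkinson lemma \cite{Flanders,Atkinson}, in the form given in \cite{dSPconstantrank}.
Its assumption on the cardinality of the field is automatically satisfied here.

\begin{lemma}[Flanders-Atkinson lemma]\label{lemma:FA}
Let $J_r=\begin{bmatrix} I_r & 0 \\ 0 & 0 \end{bmatrix}$ and $M=\begin{bmatrix} A & C \\ B & D \end{bmatrix}$ be matrices of $\Mat_{n,p}(\F)$
with the same block format. Assume that no matrix $J_r+tM$, with $t \in \F$, has rank greater than $r$.
Then $D=0$, and $BA^kC=0$ for all $k \geq 0$.
\end{lemma}

The identity $D=0$ means that if $f$ has maximal rank in a vector space of linear maps, then every map of that space sends the kernel of $f$ into the range of $f$.
We need a relative version of this.

\begin{cor}\label{cor:FA}
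Let $X,Y,Z$ be vector spaces and $z \mapsto \Phi_z$ be a linear map from $Z$ to $\Hom(X,Y)$.
Let $U$ be a nonempty open subset of $Z$ on which $\rk \Phi_z$ is constant, and let $N$ be a linear subspace of $X$ that includes $\Ker \Phi_z$ for all $z \in U$. Then
$$\forall z \in U, \; \forall z' \in Z, \quad \Phi_{z'}(\Ker \Phi_z) \subseteq \Phi_z(N).$$
\end{cor}

\begin{proof}
For $z \in U$, the restriction of $\Phi_z$ to $N$ has kernel $\Ker \Phi_z$, so its rank does not depend on $z$.
As $U$ is dense in $Z$, this rank is maximal among the restrictions to $N$ of all the maps $\Phi_{z'}$.
It remains to apply Lemma \ref{lemma:FA} to these restrictions.
\end{proof}

Next come some standard facts on orbits, for which we refer to \cite{CM,Jantzen}.
An orbit $\calO$ is open in its closure, and the rest of $\overline{\calO}$ is a finite union of orbits of smaller dimension.
The nilpotent elements form the closure of one orbit. Since affine subspaces are irreducible, we have:

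\begin{lemma}\label{lemma:generic}
Let $\calS \subseteq \overline{\calO}$ be an affine subspace. There is an orbit $\calO' \subseteq \overline{\calO}$ such that
$\calS \subseteq \overline{\calO'}$ and $\calS \cap \calO'$ is a dense open subset of $\calS$. If $\calO' \neq \calO$, then $\dim \calO'<\dim \calO$.
\end{lemma}

\begin{lemma}\label{lemma:JM}
Let $x \in \frg$. There is a parabolic subgroup $P$ of $G$ that includes the stabiliser $G^x$ and whose Lie algebra $\frp$ satisfies $\kappa(x,[\frp,\frp])=0$.
\end{lemma}

\begin{proof}
Let $x=s+e$ be the Jordan decomposition, with $s$ semisimple. The stabiliser $L:=G^s$ is a Levi subgroup of a parabolic subgroup $Q$ of $G$;
denote their Lie algebras by $\frl$ and $\frq$. We have $e \in \frl$ and $G^x=L^e$.
Let $P_L$ be the Jacobson-Morozov parabolic subgroup of $L$ attached to $e$ (with $P_L=L$ if $e=0$).
It includes $L^e$, and $e$ belongs to the Lie algebra of its unipotent radical \cite[Section 5.9]{Jantzen}.

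Let $P$ be the product of $P_L$ with the unipotent radical of $Q$. This is a parabolic subgroup of $G$ that includes $G^x$, and $e \in \frp^\bot$.
As $s$ is central in $\frl$, it is orthogonal to $[\frq,\frq]$, and hence to $[\frp,\frp]$.
\end{proof}

Finally, we need to pass from certain subalgebras to parabolic ones. The next statement is the Lie algebra form, in characteristic $0$,
of a theorem of Borel and Tits \cite{BorelTits} (see also \cite[Section 30.3]{Humphreys}).

\begin{theo}[Borel and Tits]\label{theo:BT}
Let $\fri$ be a subalgebra of $\frg$ that consists of nilpotent elements. Then some parabolic subalgebra $\frp$ includes the normaliser of $\fri$ and satisfies $\fri \subseteq \frp^\bot$.
\end{theo}

\begin{cor}\label{cor:BT}
Let $W \subseteq W'$ be linear subspaces of $\frg$, and set $\frs:=\{a \in \frg : [a,W'] \subseteq W\}$.
Then $\frg$ has a parabolic subalgebra whose nilradical $\frn$ satisfies
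$$\frs \cap \frs^\bot \subseteq \frn \subseteq \frs^\bot.$$
\end{cor}

\begin{proof}
The space $\frs$ is a subalgebra, and $\fri:=\frs \cap \frs^\bot$ is an ideal of it. By Theorem \ref{theo:BT}, it suffices to show that every $a \in \fri$ is nilpotent.
We use the classical argument behind Cartan's criterion.

Let $\frg=\bigoplus_\mu \frg_\mu$ be the decomposition into generalised eigenspaces of $\ad a$, and let $\ell : \F \rightarrow \mathbb{Q}$ be $\mathbb{Q}$-linear.
The endomorphism that acts on each $\frg_\mu$ as the scalar $\ell(\mu)$ is a derivation of $\frg$, so it equals $\ad b$ for some $b \in \frg$.
It is also a polynomial in $\ad a$ with no constant term, whence $b \in \frs$. Therefore
$$0=\kappa(a,b)=\sum_\mu (\dim \frg_\mu)\,\ell(\mu)\,\mu.$$
Applying $\ell$, we find that $\ell(\mu)=0$ for every eigenvalue $\mu$ of $\ad a$. As $\ell$ is arbitrary, $a$ is nilpotent.
\end{proof}

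\section{The greatest dimension, and the structure of the spaces that attain it}\label{section:equality}

In this section and the next one, $\calO$ is an orbit and $\calS \subseteq \overline{\calO}$ is an affine subspace with translation vector space $V$.

For every $j \geq 1$, the function $y \mapsto \tr\bigl((\ad y)^j\bigr)$ is constant on $\overline{\calO}$.
Evaluating it at $x+tv$, with $x \in \calS$ and $v \in V$, and taking the coefficient of $t^j$, we get $\tr\bigl((\ad v)^j\bigr)=0$.
Hence every element of $V$ is nilpotent, and by polarising the case $j=2$ we obtain
\begin{equation}\label{eq:VVperp}
V \subseteq V^\bot.
\end{equation}
For $y \in \frg$, set
$$K(y):=\{a \in \frg : [a,y] \in V\}.$$

\subsection{The Isotropy Lemma}

\begin{lemma}[Isotropy Lemma]\label{lemma:isotropy}
For every $x \in \calS \cap \calO$,
$$V \subseteq [\frg,x] \quad \text{and} \quad K(x) \subseteq V^\bot.$$
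\end{lemma}

The set $\calS \cap \calO$ is open in $\calS$ and is a subvariety of $\calO$. Comparing tangent spaces gives the first inclusion.

For the second one, fix $x \in \calS \cap \calO$ and $v,w$ in $V$. We must prove that $\kappa(a,w)=0$ whenever $[a,x]=v$.
We homogenise the problem by introducing the vector space $Z:=\F \times V$, the linear map
$$y : z=(t,u) \in Z \longmapsto tx+u \in \frg$$
and the set
$$Z_0:=\{z=(t,u) \in Z : t \neq 0 \text{ and } t^{-1}y(z) \in \calO\}.$$
This set is open in $Z$, contains $(1,0)$ and is stable under multiplication by nonzero scalars.

Let $z=(t,u) \in Z_0$. By the first inclusion, applied to the point $t^{-1}y(z)$ of $\calS \cap \calO$, there are $a,b$ in $\frg$ such that
\begin{equation}\label{eq:ab}
[a,y(z)]=v \quad \text{and} \quad [b,y(z)]=w.
\end{equation}
We set
$$f(z):=\kappa\bigl(y(z),[a,b]\bigr)=\kappa(a,w)=-\kappa(v,b).$$
The last two expressions show that $f(z)$ depends neither on the choice of $b$ nor on that of $a$. Moreover,
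\begin{equation}\label{eq:homogeneous}
\forall z \in Z_0, \; \forall \alpha \in \F^\times, \quad f(z)=\alpha\, f(\alpha z).
\end{equation}

\begin{claim}\label{claim:polynomial}
The function $f$ is the restriction of a polynomial function on $Z$.
\end{claim}

\begin{proof}
Take $P$ as in Lemma \ref{lemma:JM}. Since $G^x \subseteq P$, we have a $G$-equivariant morphism $\pi : \calO \rightarrow G/P$ that takes $g \cdot x$ to $gP$.
Consider the morphism
$$\varphi : z=(t,u) \in Z_0 \longmapsto \pi\bigl(t^{-1}y(z)\bigr) \in G/P.$$
As $Z$ is smooth and $G/P$ is projective, $\varphi$ extends to an open subset $Z_1 \supseteq Z_0$ whose complement in $Z$ has codimension at least $2$.
The projection $G \rightarrow G/P$ has local sections, so $Z_1$ is covered by open sets $Z'$ on which $\varphi(z)=\sigma(z)P$ for some morphism $\sigma : Z' \rightarrow G$.

Fix such a pair $(Z',\sigma)$. For $z \in Z'$, take the derivative of $\sigma$ at $z$ along $(0,v)$ and translate it on the right by $\sigma(z)^{-1}$.
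This gives an element $\widetilde{a}(z)$ of $\frg$. Define $\widetilde{b}(z)$ in the same way from $(0,w)$.
The maps $\widetilde{a}$ and $\widetilde{b}$ are regular on the whole of $Z'$.

Now let $z=(t,u) \in Z' \cap Z_0$, and choose $a,b$ as in \eqref{eq:ab}. For $\xi \in \frg$, write $\xi \cdot \varphi(z)$ for the tangent vector to $G/P$ at $\varphi(z)$
given by the infinitesimal action of $\xi$. We compute the derivative of $\varphi$ at $z$ along $(0,v)$ in two ways.
As $\sigma$ lifts $\varphi$, it equals $\widetilde{a}(z) \cdot \varphi(z)$.
On the other hand, the derivative of $t^{-1}y(z)$ along $(0,v)$ is $t^{-1}v=[a,t^{-1}y(z)]$, so by the equivariance of $\pi$ it also equals $a \cdot \varphi(z)$.
Hence $a-\widetilde{a}(z)$ belongs to the Lie algebra $\frp_z$ of the stabiliser of $\varphi(z)$. Likewise $b-\widetilde{b}(z) \in \frp_z$.

If we write $t^{-1}y(z)=g \cdot x$, then $\frp_z=g \cdot \frp$, and so $y(z)$ is orthogonal to $[\frp_z,\frp_z]$. In particular,
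$$\kappa\Bigl(y(z),\bigl[a-\widetilde{a}(z),\,b-\widetilde{b}(z)\bigr]\Bigr)=0.$$
Expanding this with the help of \eqref{eq:ab}, we find
$$f(z)=\kappa\bigl(\widetilde{a}(z),w\bigr)-\kappa\bigl(v,\widetilde{b}(z)\bigr)-\kappa\Bigl(y(z),\bigl[\widetilde{a}(z),\widetilde{b}(z)\bigr]\Bigr).$$
The right-hand side is regular on $Z'$. These local extensions of $f$ agree on overlaps because $Z_0$ is dense.
So $f$ extends to a regular function on $Z_1$, and then to one on $Z$, since the complement of $Z_1$ has codimension at least $2$.
\end{proof}

By density, identity \eqref{eq:homogeneous} holds for the polynomial extension of $f$, for all $z \in Z$ and all $\alpha \in \F$.
Taking $\alpha=0$ yields $f=0$. The equality $f(1,0)=0$ is what we had to prove, and so Lemma \ref{lemma:isotropy} is established.

\subsection{The inequality statement}

Assume first that $\calS$ meets $\calO$, and let $x \in \calS \cap \calO$. The map $a \mapsto [a,x]$ has rank $\dim \calO$ and its range includes $V$, whence
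$$\dim K(x)=\dim \frg-\dim \calO+\dim V.$$
Since $\dim V^\bot=\dim \frg-\dim V$, the Isotropy Lemma yields
\begin{equation}\label{eq:codim}
K(x) \subseteq V^\bot \quad \text{and} \quad \codim_{V^\bot} K(x)=\dim \calO-2\dim V.
\end{equation}
In particular $\dim \calS \leq \frac12\dim \calO$. If $\calS$ does not meet $\calO$, we apply this to the orbit $\calO'$ of Lemma \ref{lemma:generic},
and we get a strict inequality.

\subsection{The case of equality}

Assume now that $\dim \calS=\frac12\dim \calO$. By the above, $\calS \cap \calO$ is nonempty, and hence dense in $\calS$.

\begin{claim}\label{claim:subalgebra}
One has $[V^\bot,y] \subseteq V$ for all $y \in \Vect(\calS)$, and $V^\bot$ is a subalgebra of $\frg$.
\end{claim}

\begin{proof}
By \eqref{eq:codim}, we have $K(y)=V^\bot$ for all $y \in \calS \cap \calO$. These elements span $\Vect(\calS)$, which gives the first statement.
In particular $[V^\bot,V] \subseteq V$. Then, for $a,b$ in $V^\bot$ and $v \in V$, we have $\kappa([a,b],v)=\kappa(a,[b,v])=0$.
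\end{proof}

\begin{claim}
The subalgebra $\frp:=V^\bot$ is parabolic.
\end{claim}

\begin{proof}
By \eqref{eq:VVperp} and Claim \ref{claim:subalgebra}, we have $[V,V] \subseteq V$. So $V$ is a subalgebra that consists of nilpotent elements.
By Engel's theorem it is solvable, and hence it lies in a Borel subalgebra $\frb$. The nilpotent elements of $\frb$ are those of $\frb^\bot$.
Thus $V \subseteq \frb^\bot$, that is, $\frb \subseteq V^\bot$.
\end{proof}

Let $x \in \calS \cap \calO$. Claim \ref{claim:subalgebra} gives $[\frp,x] \subseteq \frp^\bot$, which amounts to $\kappa(x,[\frp,\frp])=0$.
Moreover $\codim_\frg \frp=\dim V=\frac12 \dim \calO$. Therefore $\frp$ is a polarisation of $x$, and $\calS=x+\frp^\bot$.

Conversely, let $\frp$ be a polarisation of some $x \in \calO$, and let $P$ be the corresponding parabolic subgroup.
As $[\frp,x] \subseteq \frp^\bot$ and $P$ is connected, $P$ fixes the class of $x$ in $\frg/\frp^\bot$. Hence $P \cdot x \subseteq x+\frp^\bot$. Besides,
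$$\dim (P \cdot x) \geq \dim \frp-(\dim \frg-\dim \calO)=\tfrac12\dim \calO=\dim \frp^\bot.$$
So $P \cdot x$ is dense in $x+\frp^\bot$, which is thus an affine subspace of $\overline{\calO}$ with dimension $\frac12\dim \calO$.
Theorem \ref{theo:equality} is proved.

\section{Spaces with dimension close to the bound}\label{section:stability}

We turn to Theorem \ref{theo:stability}. Replacing $\calO$ with the orbit $\calO'$ of Lemma \ref{lemma:generic} can only decrease the non-negative integer $c$.
So we may assume that $\calS \cap \calO$ is a dense open subset of $\calS$. Set
$$r:=2c, \quad E:=\Vect(\calS) \quad \text{and} \quad \Omega:=\{tx \mid t \in \F^\times, \; x \in \calS \cap \calO\}.$$
Either $\calS=E$, or $\calS$ is an affine hyperplane of $E$ that does not contain $0$. In both cases $V \subseteq E$, and $\Omega$ is a nonempty open subset of $E$.
By \eqref{eq:codim},
\begin{equation}\label{eq:Omega}
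\forall y \in \Omega, \quad K(y) \subseteq V^\bot \quad \text{and} \quad \codim_{V^\bot} K(y)=r.
\end{equation}
When $c>0$, the space $K(y)$ may vary with $y$, and it need not normalise $V$.
We will enlarge $V$ slightly, to a space $W$ that is normalised by most of $V^\bot$.

\subsection{Enlarging the space}

For $k \geq 1$ and $\bfy=(y_1,\dots,y_k) \in E^k$, consider the operator
$$\Phi_\bfy : a \in \frg \longmapsto \bigl([a,y_1]+V,\dots,[a,y_k]+V\bigr) \in (\frg/V)^k,$$
which depends linearly on $\bfy$. We set
$$K(\bfy):=\Ker \Phi_\bfy=\bigcap_{i=1}^k K(y_i) \quad \text{and} \quad W(\bfy):=V+\sum_{z \in E} [K(\bfy),z].$$
Neither space increases when an entry is added to the list $\bfy$.

\begin{claim}\label{claim:firststep}
For all $y \in \Omega$, one has $W(y) \subseteq V+[V^\bot,y]$ and $\dim \bigl(W(y)/V\bigr) \leq r$.
\end{claim}

\begin{proof}
By \eqref{eq:Omega}, Corollary \ref{cor:FA} applies to the family $(\Phi_z)_{z \in E}$, with $U=\Omega$ and $N=V^\bot$.
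It gives $W(y)/V \subseteq \Phi_y(V^\bot)$, and the latter space is isomorphic to $V^\bot/K(y)$.
\end{proof}

\begin{claim}\label{claim:W}
There exist an integer $k \geq 1$, a nonempty open subset $U$ of $E^k$ and a linear subspace $W \supseteq V$ of $\frg$ such that,
with $d:=\dim(W/V)$, every $\bfy \in U$ satisfies:
\begin{enumerate}[(i)]
\item $y_1 \in \Omega$, and $\Phi_\bfy$ has maximal rank among the operators indexed by $E^k$;
\item $W(\bfy)=W$;
\item $\codim_{V^\bot} K(\bfy) \leq r+\dbinom{r+1}{2}-\dbinom{d+1}{2}$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $j \geq 1$. On the open subset of $E^j$ where $\Phi_\bfy$ has maximal rank, the space $K(\bfy)$ locally has a basis that depends regularly on $\bfy$.
So $\dim W(\bfy)$ is lower semicontinuous on that set, and it takes its greatest value there on a nonempty open subset $U_j$.
Denote by $d_j$ the value of $\dim\bigl(W(\bfy)/V\bigr)$ on $U_j$.

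Call a list of elements of $E$ \emph{general} if all its entries belong to $\Omega$ and, for each $j$, all its sublists of $j$ consecutive entries belong to $U_j$.
The general lists of a given length $m$ form a nonempty open subset of $E^m$, since $E^m$ is irreducible.
By considering such lists and using Claim \ref{claim:firststep}, we find $r \geq d_1 \geq d_2 \geq \cdots \geq 0$.
Let $k$ be the least index such that $d_{k+1}=d_k$, so that
\begin{equation}\label{eq:decreasing}
r \geq d_1>d_2>\cdots>d_k=d_{k+1}.
\end{equation}

Let $(y_1,\dots,y_{2k})$ be general, and let $1 \leq i \leq k$. The space $W(y_i,\dots,y_{i+k})$ is included in $W(y_i,\dots,y_{i+k-1})$ and in $W(y_{i+1},\dots,y_{i+k})$.
These three spaces have the same dimension, so they are equal. It follows that
$$W(y_1,\dots,y_k)=W(y_{k+1},\dots,y_{2k}).$$
Now fix the second half $\bfy'$ of some general list of length $2k$. Put $W:=W(\bfy')$, so that $d=d_k$, and let $U$ be the set of all $\bfy \in E^k$ for which $(\bfy,\bfy')$ is general.
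Then $U$ is open and nonempty, and (i) and (ii) hold.

Finally, let $\bfy \in U$ and $1 \leq j<k$. The operator $\Phi_{y_{j+1}}$ maps $K(y_1,\dots,y_j)$ into $W(y_1,\dots,y_j)/V$, with kernel $K(y_1,\dots,y_{j+1})$.
So this kernel has codimension at most $d_j$ in $K(y_1,\dots,y_j)$. Together with \eqref{eq:Omega}, this gives
$$\codim_{V^\bot} K(\bfy) \leq r+d_1+\cdots+d_{k-1}.$$
By \eqref{eq:decreasing}, the integers $d_1,\dots,d_{k-1}$ are distinct and lie between $d+1$ and $r$, which yields (iii).
\end{proof}

\subsection{A large subalgebra of $V^\bot$}

We keep the notation of Claim \ref{claim:W}. We fix $\bfy \in U$ and write $K:=K(\bfy)$, so that
\begin{equation}\label{eq:W}
W=V+\sum_{z \in E}[K,z].
\end{equation}
Because $W$ does not depend on the choice of $\bfy$, the Flanders-Atkinson lemma can be used a second time.

\begin{claim}\label{claim:bracket}
For all $a,b$ in $K$, one has $[[a,b],E] \subseteq W$.
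\end{claim}

\begin{proof}
Set $N:=\{\xi \in \frg : [\xi,E] \subseteq W\}$. By point (ii) of Claim \ref{claim:W}, the space $N$ includes the kernels of all the operators indexed by $U$,
and by point (i) these operators have the same rank. Corollary \ref{cor:FA} then shows that
$$\forall \bfu \in E^k, \quad \Phi_\bfu(K) \subseteq \Phi_\bfy(N).$$
Let $a,b$ belong to $K$. The lists $\bfu:=([a,y_i])_{1 \leq i \leq k}$ and $\bfv:=([b,y_i])_{1 \leq i \leq k}$ belong to $V^k$, and hence to $E^k$.
By the Jacobi identity,
$$\Phi_\bfy([a,b])=\Phi_\bfv(a)-\Phi_\bfu(b) \in \Phi_\bfy(N).$$
Therefore $[a,b] \in N+K=N$.
\end{proof}

Now consider the subalgebra
$$\frs:=\{a \in \frg : [a,E+W] \subseteq W\}.$$

\begin{claim}\label{claim:s}
One has $\frs \subseteq V^\bot$ and $\codim_{V^\bot} \frs \leq c\,(2c+3)$.
\end{claim}

\begin{proof}
Let $a \in \frs$. By Claim \ref{claim:firststep},
$$[a,y_1] \in W \subseteq W(y_1) \subseteq V+[V^\bot,y_1].$$
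Hence $a \in V^\bot+K(y_1)=V^\bot$.

Next, we look for elements $z_1,\dots,z_m$ of $E$ such that
\begin{equation}\label{eq:generators}
W=V+\sum_{i=1}^m [K,z_i] \quad \text{and} \quad \sum_{i=1}^m \dim \Phi_{z_i}(K) \leq \dbinom{d+1}{2}.
\end{equation}
If $d=0$, we take $m=0$. Otherwise, we choose $z_1 \in E$ so that $\delta:=\dim \Phi_{z_1}(K)$ is maximal; note that $1 \leq \delta \leq d$.
By \eqref{eq:W}, we can add elements one at a time, each of which enlarges the sum, until the first condition holds.
Then $m \leq d-\delta+1$, and the second condition follows from $m\delta \leq \delta+(\delta+1)+\cdots+d$.

Set $K':=K \cap K(z_1) \cap \cdots \cap K(z_m)$. By \eqref{eq:generators} and point (iii) of Claim \ref{claim:W},
$$\codim_{V^\bot} K' \leq r+\dbinom{r+1}{2}=c\,(2c+3).$$
It remains to check that $K' \subseteq \frs$. Let $a \in K'$. By \eqref{eq:W} we have $[a,E] \subseteq W$, and in particular $[a,V] \subseteq W$.
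For $b \in K$ and $1 \leq i \leq m$, write
$$[a,[b,z_i]]=[[a,b],z_i]+[b,[a,z_i]].$$
The first summand belongs to $W$ by Claim \ref{claim:bracket}. So does the second one, by \eqref{eq:W}, because $[a,z_i] \in V \subseteq E$.
In view of \eqref{eq:generators}, this proves that $[a,W] \subseteq W$. Thus $a \in \frs$.
\end{proof}

\subsection{Completing the proof}

Apply Corollary \ref{cor:BT} with $W':=E+W$. This gives the nilradical $\frn$ of a parabolic subalgebra, with
$\frs \cap \frs^\bot \subseteq \frn \subseteq \frs^\bot$. Set $e:=\codim_{V^\bot} \frs$.

Since $\frs \subseteq V^\bot$, the space $V$ is included in $\frs^\bot$, with codimension $e$. As $\frn \subseteq \frs^\bot$, we deduce that
$$\codim_\frn(V \cap \frn) \leq e.$$
On the other hand $V \subseteq V^\bot$ by \eqref{eq:VVperp}, so $V \cap \frs$ has codimension at most $e$ in $V$.
As $V \cap \frs \subseteq \frs^\bot \cap \frs \subseteq \frn$, we deduce that
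$$\codim_V(V \cap \frn) \leq e.$$
Claim \ref{claim:s} gives $e \leq c(2c+3)$, and Theorem \ref{theo:stability} follows.

\section{Proofs of the applications}\label{section:proofsapplications}

\subsection{Arbitrary fields of characteristic zero}

We prove Theorem \ref{theo:rational}. The nilradical of a parabolic subalgebra with codimension $m$ has dimension $m$ and consists of nilpotent elements.

Conversely, let $V \subseteq \frh$ be a linear subspace of nilpotent elements, and let $x \in V$.
The Jacobson-Morozov theorem holds over $\K$, and it provides a parabolic subalgebra $\frp$ of $\frh$ such that $x \in \frp^\bot$.
Then $[\frp,x] \subseteq \frp^\bot$, and so
$$\rk (\ad x) \leq \codim_\frh \frp+\dim \frp^\bot \leq 2m.$$

Let $\F$ be an algebraic closure of $\K$, and set $\frg:=\frh \otimes_\K \F$ and $V_\F:=V \otimes_\K \F$.
As $V$ is dense in $V_\F$, every $x \in V_\F$ is nilpotent and satisfies $\rk(\ad x) \leq 2m$.
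By Lemma \ref{lemma:generic}, there is a nilpotent orbit $\calO$ that meets $V_\F$ and whose closure includes $V_\F$.
Then $\dim \calO \leq 2m$, and Theorem \ref{theo:equality} gives
$$\dim V \leq \tfrac12 \dim \calO \leq m.$$
If $\dim V=m$, then $(V_\F)^\bot$ is a parabolic subalgebra of $\frg$ by Corollary \ref{cor:PY}.
Since $(V_\F)^\bot=V^\bot \otimes_\K \F$, the space $V^\bot$ is a parabolic subalgebra of $\frh$, with codimension $m$ and nilradical $V$.

\subsection{Affine spaces of regular nilpotent elements}

We prove Theorem \ref{theo:regular}. Let $x$ be a regular nilpotent element, and let $\frb$ be a Borel subalgebra that contains it.
Set $\fru:=\frb^\bot$ and $\fru':=[\fru,\fru]$, so that $x \in \fru$ and
$$\dim \fru'=\dim \fru-\rk \frg=\tfrac12(\dim \frg-3\rk \frg).$$
By a theorem of Kostant \cite{Kostant}, an element of $\fru$ is regular if and only if none of its components along the simple root spaces vanishes.
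Hence $x+\fru'$ consists of regular nilpotent elements, and it has the stated dimension.
Note also that $a \mapsto [a,x]$ maps $\fru$ \emph{onto} $\fru'$, since its kernel has dimension at most $\rk \frg$.

Now let $\calS$ be any affine space of regular nilpotent elements that contains $x$, and let $V$ be its translation vector space. Set $V_0:=V \cap \frb$.
Every $v \in V_0$ is nilpotent, and hence belongs to $\fru$. As $x+tv$ is regular for all $t \in \F$, the components of $v$ along the simple root spaces all vanish.
Thus $V_0=V \cap \fru'$.

We estimate the rank of the restriction of $\kappa$ to $V \times \fru$ in two ways. Its left kernel is $V_0$, so its rank is $\dim V-\dim V_0$.
By the Isotropy Lemma, its right kernel includes $\{a \in \fru : [a,x] \in V_0\}$, a space with codimension $\dim \fru'-\dim V_0$ in $\fru$. Therefore
$$\dim V-\dim V_0 \leq \dim \fru'-\dim V_0,$$
and $\dim \calS \leq \dim \fru'$, as required.

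\end{document}
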